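\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\jump}[1]{\left\llbracket #1\right\rrbracket}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\fout}{\mathbf{f}}
\newcommand{\fin}{\mathbf{f}_{\mathrm{in}}}
\newcommand{\cA}{\tilde{\mathcal A}}
\newcommand{\cR}{\mathcal R}
\newcommand{\sM}{\mathsf M}
\newcommand{\sT}{\mathsf T}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Necessary and Sufficient Quadrature for the Stability of Overintegrated
Discontinuous Galerkin Spectral Element Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

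\begin{document}
\maketitle

\begin{abstract}
We determine exactly how much overintegration makes the upwind discontinuous
Galerkin spectral element method stable for linear symmetric hyperbolic systems
on curved hexahedral meshes. With solutions of degree $N$, the method is stable
for all contravariant coefficients of degree $K$ if and only if the volume rule
is exact to degree $2N+K-1$ and the surface rule agrees with it to degree $2N+K$.
For Gauss--Lobatto rules of orders $M$ in the volume and $L$ on the faces, this
means that $L=M\ge N+K/2$ or $\min(L,M)>N+K/2$. In every other case we construct
a mesh on which the approximation of $u_t+u_x=0$ has an exponentially growing
solution, with a rate that becomes proportional to $1/h$ when the mesh is scaled.
In particular, both the standard method and volume only overintegration are
unstable on some meshes for every $N$, and with equal orders the threshold
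$M=3N/2$ is sharp even for isoparametric meshes arbitrarily close to a Cartesian
one.
\end{abstract}

\section{Introduction}

A discontinuous Galerkin spectral element method (DGSEM) represents the solution
in each element by a polynomial of degree $N$ and evaluates the integrals of a
weak form by quadrature. When the coefficients vary or the elements are curved,
the Gauss--Lobatto rule on the solution nodes commits aliasing errors that can
feed energy into the approximation. A common remedy is overintegration, in which
rules of higher orders $M$ and $L$ are used for the volume and surface terms. The
number of volume nodes is $(M+1)^3$, so one would like to know the smallest
orders that guarantee stability.

Overintegration was proposed for spectral elements in \cite{KK}, and the
experiments in \cite{Mengaldo} indicated that it should include the faces. For
continuous spectral elements, the authors of \cite{Malm} attributed its effect to
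the recovery of skew-symmetry, and computations in \cite{Ohlsson} were stable
with fewer points than the usual ``$3/2$ rule'' prescribes. The work closest to
ours is that of Kopriva \cite{Kopriva}, whose setting we adopt. There it was
proved that the DGSEM is stable if $L=M>2N$ for coefficients of degree $K=N$, and
if $L=M>3N$ for $K=2N$. A better sufficient condition, $\min(L,M)>N+K/2$, follows
from the classical energy argument, since the polynomial integrands are then
integrated exactly.

Much less is known in the opposite direction. For the standard method and for
volume only overintegration, terms of indefinite sign were identified in the
energy balance in \cite{Kopriva}, and it was noted in \cite{Chan} that unequal
volume and surface rules can destroy summation by parts. Such terms can be
removed by changing to a split form \cite{KG14,Chan}. Their presence does not
prove that the original scheme is unstable, however. In one dimension with a
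positive wave speed, for example, the standard method is bounded in a weighted
norm in spite of them \cite{Manzanero}. We know of no earlier necessary and
sufficient condition.

In this paper we find that condition for all $N\ge1$ and $K\ge0$, and for a class
of rules that includes the Gauss and Gauss--Lobatto families
(Theorem~\ref{thm:main}). We show that (i) the method is energy stable when the
volume rule is exact to degree $2N+K-1$ and the surface rule agrees with it to
degree $2N+K$, (ii) exponentially growing solutions exist when the second
requirement fails, and (iii) they also exist when the first fails. Part (i) is
short. It halves the additional order $M-N$ asked for in \cite{Kopriva}, and for
even $K$ it needs one point fewer per direction than exact integration. The main
contribution is the converse, (ii) and (iii), which excludes stability in any
norm. We also bound the growth rate for coefficients that are not polynomials.

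\section{The Hyperbolic Problem on a Mapped Mesh}

We consider systems
\begin{equation}
\mathbf u_t+\nabla\cdot(\vec A\,\mathbf u)=0,\qquad \vec A=(A_1,A_2,A_3),
\label{eq:system}
\end{equation}
with real symmetric Lipschitz matrices $A_m(\vec x)$, on a three dimensional
domain $\Omega$ that may be periodic in some or all directions. At physical
boundaries the incoming characteristic variables are taken from an external state
$\bg$. If $\bg=0$ and $\nabla\cdot\vec A=0$, the $L^2$ norm of $\mathbf u$ does
not increase.

Let $\Omega$ be covered by a conforming mesh of hexahedra, each the image of
$E=[-1,1]^3$ with coordinates $(\xi^1,\xi^2,\xi^3)=(\xi,\eta,\zeta)$. In terms of
the Jacobian $\mathcal J>0$ and the contravariant basis vectors $\vec a^{\,i}$,
\eqref{eq:system} becomes
\begin{equation}
\mathcal J\mathbf u_t+\nabla_\xi\cdot(\tilde A\mathbf u)=0,\qquad
\tilde A^i=\mathcal J\vec a^{\,i}\cdot\vec A,\qquad
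\nabla_\xi\cdot\tilde A=\mathcal J\,\nabla\cdot\vec A .
\end{equation}
From now on $\nabla$ acts in the reference coordinates.

The examples that prove the main theorem all use the equation
\begin{equation}
u_t+u_x=0
\label{eq:adv}
\end{equation}
and mappings of the form $(x(\xi,\eta),y(\xi,\eta),\zeta)$. The third
contravariant velocity then vanishes, and the other two and the Jacobian are
\begin{equation}
\tilde a=(y_\eta,-y_\xi),\qquad \nabla\cdot\tilde a=0,\qquad
\mathcal J=\tilde a\cdot\nabla x .
\label{eq:metrics}
\end{equation}

\section{DG Spectral Element Methods with General Volume and Surface Quadratures}

Let $\PP^n$ be the polynomials of degree at most $n$ in each variable, and let
$L_n$ be the Legendre polynomial with $L_n(1)=1$. We write $Q_M$ for the
Gauss--Lobatto rule with $M+1$ nodes. It is exact on $\PP^{2M-1}$ but not on
$\PP^{2M}$, since $Q_M(L_M^2)=2/M>\int_{-1}^1L_M^2\,d\xi$ \cite{CHQZ}.

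Fix $N\ge1$. We call a rule \emph{admissible} if it is $Q_N$, or if it is a
symmetric rule with nodes in $[-1,1]$ and positive weights that is exact on
$\PP^{2N}$. All Gauss and Gauss--Lobatto rules with at least $N+1$ nodes are
admissible. We choose admissible rules $Q_v$ for the volume and $Q_s$ for the
surface. A subscript $N$, $v$ or $s$ on an integral or inner product means that
it is evaluated by the tensor product of the corresponding rule. Expansion in
Legendre polynomials shows that
\begin{equation}
0<\ip{\bU,\bU}_v\le\ip{\bU,\bU}_N\qquad\text{for } 0\ne\bU\in\PP^N .
\label{eq:norms}
\end{equation}

The approximation $\bU\in\PP^N$ satisfies, on each element and for all
$\boldsymbol\phi\in\PP^N$,
\begin{equation}
\ip{J\bU_t,\boldsymbol\phi}_N
+\int_{\partial E,s}\boldsymbol\phi^T\tilde{\mathbf F}^*\,dS
-\ip{\cA\bU,\nabla\boldsymbol\phi}_v=0,
\qquad \tilde{\mathbf F}^*=\cA^+\bU+\cA^-\bU^{\mathrm{ext}} .
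\label{eq:scheme}
\end{equation}
Here $J$ equals $\mathcal J$ at the solution nodes, and $\cA$ is $\tilde A$ or an
approximation of it by symmetric matrices whose normal component is continuous
across interior faces. The matrices
$\cA^\pm=\frac12(\cA\cdot\hat n\pm|\cA\cdot\hat n|)$ are evaluated at the surface
quadrature nodes, and $\bU^{\mathrm{ext}}$ is the neighboring state, or $\bg$ at
a physical boundary. With $Q_v=Q_M$ and $Q_s=Q_L$, \eqref{eq:scheme} is the weak
form studied in \cite{Kopriva}. The standard method has $L=M=N$, and volume only
overintegration has $L=N<M$.

A problem, by which we mean a system together with a mesh, has \emph{degree $K$}
if $\cA\in\PP^K$ on every element. For \eqref{eq:adv} we always use the exact
contravariant velocity. Since all of the rules are exact on $\PP^N$, a solution
of the two dimensional version of \eqref{eq:scheme} with the data
\eqref{eq:metrics} is also a three dimensional solution independent of $\zeta$.
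It is therefore enough to construct examples in two dimensions.

Finally, we define the energy $\|\bU\|_{J,N}^2=\sum_e\ip{J\bU,\bU}_N$, where the
sum is over the elements, and the nonnegative quantities
\begin{align*}
\mathrm{Dissip}&=\sum_{\substack{\text{interior}\\\text{faces}}}
\int_{s}\jump{\bU}^T|\cA\cdot\hat n|\jump{\bU}\,dS
+\sum_{\substack{\text{boundary}\\\text{faces}}}
\int_{s}\left\{\bU^T\cA^+\bU+(\bU-\bg)^T|\cA^-|(\bU-\bg)\right\}dS,\\
\mathrm{Inflow}&=\sum_{\substack{\text{boundary}\\\text{faces}}}
\int_{s}\bg^T|\cA^-|\bg\,dS,
\qquad\qquad
\hat\gamma=\frac12\max_e\frac{\max_E\|\nabla\cdot\cA\|_2}{\min_E\mathcal J},
\end{align*}
where $\jump{\cdot}$ is the jump across a face.

\section{Stability Analysis}

The stability of \eqref{eq:scheme} is decided by two conditions on the one
dimensional rules:
\[
\text{[V]}\quad Q_v\text{ is exact on }\PP^{2N+K-1},
\qquad\qquad
\text{[S]}\quad Q_s=Q_v\text{ on }\PP^{2N+K}.
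\]

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $K\ge0$, and let $Q_v$ and $Q_s$ be admissible. The following are
equivalent.
\begin{enumerate}
\item[(a)] Conditions {\rm[V]} and {\rm[S]} hold.
\item[(b)] For every problem of degree $K$, the solutions of \eqref{eq:scheme}
satisfy
\begin{equation}
\frac{d}{dt}\|\bU\|_{J,N}^2\le-\mathrm{Dissip}+\mathrm{Inflow}
+2\hat\gamma\|\bU\|_{J,N}^2 .
\label{eq:estimate}
\end{equation}
\item[(c)] On every periodic mesh for which $u_t+u_x=0$ has degree $K$, the
approximation of that equation has no solution $e^{\lambda t}U$ with $U\ne0$ and
$\operatorname{Re}\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lobatto}
For $Q_v=Q_M$ and $Q_s=Q_L$ with $L,M\ge N$, statements (b) and (c) hold if and
only if
\begin{equation}
L=M\ge N+K/2\qquad\text{or}\qquad\min(L,M)>N+K/2 .
\label{eq:lobatto}
\end{equation}
If $L=M<3N/2$, or if $2\le N=L<M$, then the approximation of $u_t+u_x=0$ has
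exponentially growing solutions on isoparametric meshes (those with mappings in
$\PP^N$) arbitrarily close to a uniform rectangular mesh.
\end{corollary}

Statement (b) implies (c), because $\hat\gamma=0$ for \eqref{eq:adv} and a
periodic mesh has no inflow. We show in Sec.~\ref{sec:suff} that (a) implies (b).
We then show that (c) is false when [S] fails (Sec.~\ref{sec:surf}), and when [S]
holds but [V] fails (Sec.~\ref{sec:vol}). Condition \eqref{eq:lobatto} restates
(a), since for $L\ne M$ the rules $Q_L$ and $Q_M$ first differ at degree
$2\min(L,M)$. The last assertion of the corollary will be read off from the
constructions.

\subsection{Sufficiently Overintegrated: [V] and [S] Hold}\label{sec:suff}

We apply the product rule pointwise, before any quadrature is taken. By symmetry
of the coefficients,
\[
2(\cA\bU)^T\cdot\nabla\bU=\nabla\cdot(\bU^T\cA\bU)-\bU^T(\nabla\cdot\cA)\bU .
\]
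On an element $e$ we define the defect in the discrete Gauss law,
\begin{equation}
\cR_e(\bU)=\int_{E,v}\nabla\cdot(\bU^T\cA\bU)\,d\xi\,d\eta\,d\zeta
-\int_{\partial E,s}\bU^T(\cA\cdot\hat n)\bU\,dS .
\label{eq:defect}
\end{equation}
With $\boldsymbol\phi=2\bU$, \eqref{eq:scheme} then reads
\[
\frac{d}{dt}\ip{J\bU,\bU}_N=\cR_e(\bU)-\ip{(\nabla\cdot\cA)\bU,\bU}_v
-\int_{\partial E,s}\bU^T\left\{2\tilde{\mathbf F}^*-(\cA\cdot\hat n)\bU\right\}dS .
\]
At an interior face node, the last integrands from the two sides add up to
$\jump{\bU}^T|\cA\cdot\hat n|\jump{\bU}$. At a boundary node the integrand is
$\bU^T\cA^+\bU+(\bU-\bg)^T|\cA^-|(\bU-\bg)-\bg^T|\cA^-|\bg$. Hence, for any pair
of rules and whether or not $\cA$ is a polynomial,
\begin{equation}
\frac{d}{dt}\|\bU\|_{J,N}^2=-\mathrm{Dissip}+\mathrm{Inflow}
+\sum_e\left\{\cR_e(\bU)-\ip{(\nabla\cdot\cA)\bU,\bU}_v\right\}.
\label{eq:energy}
\end{equation}

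Now let $\cA\in\PP^K$, so that $G^i=\bU^T\cA^i\bU\in\PP^{2N+K}$. As in the usual
proof of summation by parts \cite{KG10}, exactness is needed only in the
direction of differentiation. By [V], the rule in $\xi^i$ integrates
$\partial G^i/\partial\xi^i$ exactly. What remains is the tensor product of $Q_v$
applied to $G^i$ on the faces $\xi^i=\pm1$, and by [S] this equals the surface
quadrature. Thus $\cR_e=0$, and \eqref{eq:estimate} follows from
\eqref{eq:energy} and \eqref{eq:norms}.

\subsection{Mismatched Surface Quadrature: [S] Fails}\label{sec:surf}

Let $n$ be the lowest degree at which the two rules differ, and set $k=n-2N$, so
that $0\le k\le K$. We use a periodic row of identical rectangular elements with
$y=y(\eta)$ and $y_\eta=a(\eta)$, where
\begin{equation}
a=1\quad\text{if }k=0,\qquad a=2\pm\eta^k\quad\text{if }k\ge1 .
\label{eq:a}
\end{equation}
Then $\tilde a=(a,0)$ has degree $K$. No flux crosses the sides $\eta=\pm1$, so
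the row can be studied by itself. Together with its mirror image it forms a mesh
that is also periodic in $y$.

\subsubsection{The Transfer Matrix}

Let $\ell_0,\dots,\ell_N$ be the Lagrange basis on the solution nodes, and define
the symmetric positive definite matrices
\[
(\sM_N)_{ij}=Q_N(a\ell_i\ell_j),\qquad(\sM_v)_{ij}=Q_v(a\ell_i\ell_j),\qquad
(\sM_s)_{ij}=Q_s(a\ell_i\ell_j).
\]
On one element we regard $U$ as a polynomial in $\xi$ whose values are the
vectors of nodal values in $\eta$. The flux that leaves the element is
$\fout=\sM_sU(1)$, and $\fin$ denotes the flux that enters from the left. For
time dependence $e^{\lambda t}$, the element equations determine $U$ from $\fin$
for all $\lambda$ outside a finite set $\Sigma$, because the mass matrix is
invertible. Hence $\fout=\sT(\lambda)\fin$, where $\sT$ is rational and tends to
zero as $|\lambda|\to\infty$.

\begin{lemma}\label{lem:transfer}
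If $\sT(\ii\omega)$ has spectral radius greater than one for some real $\omega$
with $\ii\omega\notin\Sigma$, then some periodic row carries an exponentially
growing solution.
\end{lemma}

\begin{proof}
Join $\ii\omega$ to infinity by a path that avoids $\Sigma$ and lies, after its
first point, in $\operatorname{Re}\lambda>0$. At some $\lambda_1$ on the path the
spectral radius is one, so $\sT(\lambda_1)$ has an eigenvalue $z_1$ with
$|z_1|=1$. Solutions equal to $e^{\lambda t}z^jU$ on the $j$th element are found
by setting $\fin=z^{-1}\fout$. This gives a matrix eigenvalue problem for
$\lambda$ that depends continuously on $z$ and has the eigenvalue $\lambda_1$ at
$z=z_1$. It therefore has an eigenvalue with positive real part at a nearby root
of unity $z$, and the corresponding solution is periodic in $j$.
\end{proof}

\subsubsection{Growth at Low Frequency}

Let $x=j+X(\xi)$ on the $j$th element, where $X\in\PP^N$, $X(-1)=0$, $X(1)=1$ and
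$X'>0$. Then $\mathcal J=X'a$, and \eqref{eq:scheme} becomes
\begin{equation}
\lambda\sM_NQ_N(X'U\phi)+\fout\,\phi(1)-\fin\,\phi(-1)
=\sM_v\int_{-1}^1U\phi'\,d\xi\qquad\text{for all }\phi(\xi)\in\PP^N .
\label{eq:row}
\end{equation}
At $\lambda=0$, the choice $\phi=1$ gives $\fout=\fin$, and the remaining
equations say that $\sM_vU-\fout$ is orthogonal to $\PP^{N-1}$. Thus
$0\notin\Sigma$ and $\sT(0)=I$, and for small $\lambda$ and given $\fout$,
\begin{equation}
U=\sM_v^{-1}\fout+L_N(\xi)\,(\sM_s^{-1}-\sM_v^{-1})\fout+O(\lambda).
\label{eq:steady}
\end{equation}
Next take $\phi=1$ and $\phi=X$ in \eqref{eq:row}, and eliminate
$Q_N(X'U)=\int X'U\,d\xi$ between the two equations. With
$\mathsf C=\sM_N\sM_v^{-1}$, the result is
\[
\fin=\fout+\lambda\mathsf C\fout+\lambda^2\mathsf C\sM_NQ_N(XX'U).
\]
Since $Q_N(XX')=\frac12$, substitution of \eqref{eq:steady} gives
\[
\sT(\lambda)^{-1}=I+\lambda\mathsf C+\lambda^2\left\{\tfrac12\mathsf C^2
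+\chi\,\mathsf C\sM_N(\sM_s^{-1}-\sM_v^{-1})\right\}+O(\lambda^3),
\qquad\chi=Q_N(XX'L_N).
\]
We take the trace of the logarithm and find
\begin{equation}
\log|\det\sT(\ii\omega)|=\chi\tau\,\omega^2+O(\omega^3),\qquad
\tau=\tr\left\{\sM_N\sM_v^{-1}\sM_N(\sM_s^{-1}-\sM_v^{-1})\right\}.
\end{equation}
By Lemma~\ref{lem:transfer}, it suffices to make $\chi\tau>0$.

The quadratic form of $\sM_v-\sM_s$ at $\psi\in\PP^N$ is
\[
(Q_v-Q_s)(a\psi^2)=[a]_k\,[\psi]_N^2\,(Q_v-Q_s)(\eta^n),
\]
where $[\,\cdot\,]_j$ denotes the coefficient of the $j$th power. Hence
$\sM_v-\sM_s$ is nonzero and semidefinite. The same is then true of
$\sM_s^{-1}-\sM_v^{-1}$, with the same sign. Since $\sM_N\sM_v^{-1}\sM_N$ is
positive definite, $\tau$ is nonzero and has the sign of
$[a]_k(Q_v-Q_s)(\eta^n)$.

If $N\ge2$, let $X=\frac12(1+\xi)+\epsilon(\xi^2-1)\xi^{N-2}$. The part of $XX'$
of order zero in $\epsilon$ is linear, and the part of first order has degree $N$
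and leading coefficient $(N+1)/2$. Therefore
\[
\chi=\epsilon\,\tfrac{N+1}2\,Q_N(\xi^NL_N)+O(\epsilon^2),\qquad Q_N(\xi^NL_N)>0,
\]
and $\chi\tau>0$ for all small $\epsilon$ of the appropriate sign. When $L=N<M$
we have $k=0$, so this mesh is isoparametric, as stated in
Corollary~\ref{cor:lobatto}.

If $N=1$, then $X=\frac12(1+\xi)$ and $\chi=\frac12$. For $k\ge1$ we make
$\tau>0$ by the choice of sign in \eqref{eq:a}. For $k=0$, one of the rules is
$Q_1$ and the other is exact on $\PP^2$. If $Q_v=Q_1$, then
$(Q_v-Q_s)(\eta^2)=2-\frac23$, and again $\tau>0$.

\subsubsection{The Remaining Case: $N=1$, $Q_s=Q_1$ and $Q_v$ Exact on $\PP^2$}

Here $a=1$, and we let the Jacobian depend on both variables. Let $J$ be the
bilinear function whose values at $\eta=-1,1$ are $18,3$ on the side $\xi=-1$ and
$9,4$ on the side $\xi=1$. Set $y=\eta$ and
$x_\xi=J+\frac{15}2(1+\eta)(1-\xi^2)$, with $x$ constant on $\xi=-1$. Then
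$x_\xi>0$ and $\int x_\xi\,d\xi=27$ for all $\eta$, so the element is a rectangle
whose Jacobian equals $J$ at the nodes.

Let $\mathsf J_-=\diag(18,3)$ and $\mathsf J_+=\diag(9,4)$. Since $\sM_s=I$, we
have $\fout=U(1)$, and the element equations are
\[
\fin-\lambda\mathsf J_-U(-1)=\tfrac12\sM_v\bigl(U(-1)+\fout\bigr)
=\fout+\lambda\mathsf J_+\fout,\qquad
\sM_v^{-1}=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\]
Eliminating $U(-1)$ gives $\sT^{-1}=I+\lambda(\mathsf G_1+\lambda\mathsf G_2)$,
where
\[
\mathsf G_1=\mathsf J_++\mathsf J_-(2\sM_v^{-1}-I)
=\begin{pmatrix}63&-36\\-6&13\end{pmatrix},\qquad
\mathsf G_2=2\mathsf J_-\sM_v^{-1}\mathsf J_+
=\begin{pmatrix}648&-144\\-54&48\end{pmatrix}.
\]
The matrix $\mathsf G_1$ has the simple eigenvalue $9$, with right eigenvector
$(2,3)^T$ and left eigenvector $(1,9)$. By first order perturbation theory,
$\sT^{-1}$ has an eigenvalue
$1+9\lambda+\frac{1188}{29}\lambda^2+O(\lambda^3)$. Its squared modulus at
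$\lambda=\ii\omega$ is $1-\frac{27}{29}\omega^2+O(\omega^3)$, so
Lemma~\ref{lem:transfer} applies. This completes the proof that (c) implies [S].

\subsection{Underintegrated Volume: [S] Holds and [V] Fails}\label{sec:vol}

Now let $n$ be the lowest degree at which $Q_v$ is not exact, and set
\begin{equation}
k=n+1-2N,\qquad \mu=(n+1)\Bigl\{Q_v(\xi^n)-\int_{-1}^1\xi^n\,d\xi\Bigr\}\ne0 .
\label{eq:kmu}
\end{equation}
Then $1\le k\le K$, with $k=1$ exactly when $Q_v=Q_N$, and
\begin{equation}
Q_v(G')-G\big|_{-1}^1=\mu\,[G]_{n+1}\qquad\text{for }G\in\PP^{n+1}.
\label{eq:lead}
\end{equation}

We will build a mesh on which the scheme has a negative effective diffusion
coefficient for long waves. Computing such a coefficient from a corrector and a
Bloch expansion is standard in homogenization \cite{BLP}, and block Fourier
analysis on periodically perturbed meshes has been applied to the stability of
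finite volume schemes in \cite{BS}. The point of the construction below is that,
in terms of a small parameter $\delta$, aliasing contributes at order $\delta$
and upwinding only at order $\delta^2$.

\subsubsection{Construction of the Mesh}

Tile the $(\xi,\eta)$ plane by squares with vertices at the even integers, and
identify each with $[-1,1]^2$ by translation. Let $H(t)=\max(0,1-|t|/2)$. We
define two functions of period $18$ by their values on $[0,18]$,
\[
p(\xi)=H(\xi-2)^N-H(\xi-8)^N,\qquad
q(\xi)=H(\xi-4)^k+H(\xi-10)^k-2H(\xi-16)^k .
\]
On the three thirds of the period, $p$ repeats one profile with the factors
$1,-1,0$, and $q$ repeats another with the factors $1,1,-2$. Consequently
\begin{equation}
F(\xi)+F(\xi+6)+F(\xi+12)=0\qquad\text{for }F=p,\ q,\ q',\ p'q,\ pq' .
\label{eq:cancel}
\end{equation}
For the same reason, and because $p$ and $q$ overlap only on $[2,4]$ and
$[8,10]$, the sums of the leading coefficients over the nine intervals of a
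period are
\begin{equation}
\sum[q]_k=0,\qquad\sum[q]_k[p]_N=0,\qquad
\sum[q]_k[p]_N^2=2\cdot2^{-k}4^{-N}=2^{-n}.
\label{eq:sums}
\end{equation}

We also need two continuous periodic functions of $\eta$, given on one period by
\[
\begin{array}{llll}
k=1:&\alpha=H(\eta-2),&\beta=H(\eta-4),&0\le\eta\le6,\\[2pt]
k>1:&\alpha=2H(\eta-2)-1,&\beta=\max\{0,\eta(2-\eta)\},&0\le\eta\le4 .
\end{array}
\]
In both cases $12$ is a period, $\alpha$ is piecewise linear, $\beta$ is
piecewise in $\PP^k$, and
\begin{equation}
\int_0^{12}\alpha\beta'\,d\eta\ne0 .
\label{eq:ab}
\end{equation}
(The integral is $1$ in the first case and $-4$ in the second.) Moreover, on each
interval,
\begin{equation}
Q_N(\alpha\psi)=\vartheta\,Q_v(\alpha\psi)\qquad\text{for all }\psi\in\PP^N,
\label{eq:theta}
\end{equation}
where $\vartheta=3$ if $N=1<k$, and $\vartheta=1$ otherwise. Indeed, the two
rules coincide if $k=1$, and both are exact on $\alpha\psi$ if $N\ge2$. If
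$N=1<k$, then $\alpha$ is plus or minus the local coordinate, and
$Q_1(\eta^2)=3Q_v(\eta^2)$.

The mesh is the image of the tiling under
\begin{equation}
x=\xi+\epsilon\,p(\xi)\bigl(c+\alpha(\eta)\bigr),\qquad
y=\eta+\delta\bigl(\epsilon\,q(\xi)\beta(\eta)-\xi\bigr).
\label{eq:mesh}
\end{equation}
We will choose $c\in\{0,1\}$ first, then a small $\epsilon\ne0$, and finally a
small $\delta>0$. The map is a small Lipschitz perturbation of the identity, so
it defines a valid mesh, which repeats with the cell $\Pi=[0,18]\times[0,12]$. It
is isoparametric if $k\le N$. For $Q_v=Q_M$ we have $k=2(M-N)+1$, so this is the
case $M<3N/2$ of Corollary~\ref{cor:lobatto}. By \eqref{eq:metrics},
\begin{equation}
\tilde a=(1,0)+\delta\,b,\qquad b=(\epsilon q\beta',\,1-\epsilon q'\beta),\qquad
\mathcal J=x_\xi+\delta\,b\cdot\nabla x .
\end{equation}
Both components of $\tilde a$ are positive and belong to $\PP^k$. The upwind
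state is therefore always the one on the left or below, and every surface
integrand in \eqref{eq:scheme} belongs to $\PP^{2N+K}$. By [S], we may and do
replace $Q_s$ by $Q_v$. Then \eqref{eq:lead} evaluates the defect
\eqref{eq:defect} as
\begin{equation}
\cR_e(U)=\mu\,\delta\epsilon\left\{[q]_k\,Q_v\bigl(\beta'\,[U]_{\xi,N}^2\bigr)
-[\beta]_k\,Q_v\bigl(q'\,[U]_{\eta,N}^2\bigr)\right\},
\label{eq:Rformula}
\end{equation}
where $[U]_{\xi,N}$ and $[U]_{\eta,N}$ are the coefficients of $\xi^N$ and
$\eta^N$ in $U$, each a polynomial in the other variable.

\subsubsection{The Corrector}

For piecewise $\PP^N$ functions let
\[
B(U,\phi)=\sum_e\Bigl\{\int_{\partial E,v}\phi\,\tilde F^*(U)\,dS
-\ip{\tilde aU,\nabla\phi}_v\Bigr\},\qquad m(U)=\sum_e\ip{JU,1}_N .
\]
Sums run over the plane if one argument has compact support, and over $\Pi$ if
the arguments are periodic, by which we mean periodic with cell $\Pi$. Since the
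upwind sides are fixed, $B=B_0+\delta B_1$ with $B_0$ and $B_1$ independent of
$\delta$. Conservation gives $B(U,1)=0$. Also $B(1,\phi)=0$, since
$\nabla\cdot\tilde a=0$ and $\partial(\tilde a^i\phi)/\partial\xi^i$ has degree
at most $k+N-1<n$ in $\xi^i$. Both identities hold for all small $\delta>0$, and
hence for $B_0$ and $B_1$ separately. The computation that led to
\eqref{eq:energy} gives
\begin{equation}
-2B(U,U)=\sum_e\cR_e(U)
-\sum_{\text{faces}}\int_v|\tilde a\cdot\hat n|\jump{U}^2\,dS .
\label{eq:BUU}
\end{equation}

\begin{lemma}\label{lem:corrector}
Fix $c$ and $\epsilon$, and let $\Phi_0=\xi+\epsilon p\,(c+\vartheta\alpha)$. For
small $\delta>0$, the only periodic functions with $B(U,\cdot)=0$ are the
constants. Furthermore, there is a real periodic $\rho=O(\delta)$ such that
$\Phi=\Phi_0+\rho$ satisfies
\begin{equation}
B(U,\Phi)=-m(U)\qquad\text{for all $U$ of compact support.}
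\label{eq:cell}
\end{equation}
\end{lemma}

\begin{proof}
Since $\Phi_0$ is continuous, the surface terms cancel and
$B(U,\Phi_0)=-\sum_e\ip{U,\tilde a\cdot\nabla\Phi_0}_v$. On each element
$\ip{U,\partial_\xi\Phi_0}_v=\ip{U,x_\xi}_N$, because both rules are exact in
$\xi$ and \eqref{eq:theta} applies in $\eta$. Hence
\[
B(U,\Phi_0)+m(U)=\delta\sigma(U),\qquad
\sigma(U)=\sum_e\left\{\ip{U,b\cdot\nabla x}_N-\ip{U,b\cdot\nabla\Phi_0}_v\right\}.
\]
The functional $\sigma$ has periodic coefficients and does not depend on
$\delta$. It suffices to solve $B(U,\rho)=-\delta\sigma(U)$ for all periodic $U$,
since a function of compact support can be replaced in this equation by the sum
of its translates.

Let $Z$ be the space of periodic piecewise $\PP^N$ functions of $\eta$ alone. We
use three facts.

First, $\sigma$ vanishes on $Z$. Each term of $b\cdot\nabla x$ and of
$b\cdot\nabla\Phi_0$ is a function of $\eta$ times one of $q$, $p'q$, $p$, $pq'$,
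so this follows from \eqref{eq:cancel}.

Second, $Z$ is both the left and the right null space of $B_0$. By
\eqref{eq:BUU} with $\delta=0$, a left or right null vector $V$ has no jumps
across the faces $\xi=\text{const}$. For any $V$ without such jumps,
$B_0(V,\phi)=-B_0(\phi,V)=\sum_e\ip{V_\xi,\phi}_v$, and this vanishes for all
$\phi$ exactly when $V\in Z$.

Third, the null space of $B_1$ restricted to $Z\times Z$ consists of the
constants. For $U,\phi\in Z$ the faces $\xi=\text{const}$ do not contribute, and
the terms with $q'$ cancel by \eqref{eq:cancel}. What is left is $18$ times the
one dimensional upwind form for $u_t+u_\eta=0$. As in the previous step, a null
vector of that form is continuous and has zero derivative.

Write $Z=\mathbb R\oplus Z_0$, and let $Z_1$ be a complement of $Z$ in the space
of periodic functions. We seek $\rho=\rho_0+\rho_1\in Z_0\oplus Z_1$. The
equation with $U=1$ holds automatically. The others are, after division of the
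first group by $\delta$,
\begin{align*}
B_1(U,\rho_0)+B_1(U,\rho_1)&=0,&&U\in Z_0,\\
B_0(U,\rho_1)+\delta B_1(U,\rho_0+\rho_1)&=-\delta\sigma(U),&&U\in Z_1 .
\end{align*}
At $\delta=0$ this system is block triangular, and its diagonal blocks are
invertible by the second and third facts. Its inverse is therefore bounded for
small $\delta$. This gives $\rho=O(\delta)$. It also shows that $B$ is
nondegenerate on $Z_0\oplus Z_1$ for small $\delta>0$, which is the first
assertion.
\end{proof}

\subsubsection{Growth of Long Waves}

\begin{lemma}\label{lem:bloch}
With $\Phi$ from Lemma~\ref{lem:corrector}, let
\begin{equation}
\nu=\sum_e\cR_e(\Phi)
-\sum_{\text{\rm faces}}\int_v|\tilde a\cdot\hat n|\jump{\Phi}^2\,dS,
\label{eq:nu}
\end{equation}
where the sums are over one period. If $\nu>0$, then there is an exponentially
growing solution on a periodic mesh made of finitely many copies of $\Pi$.
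\end{lemma}

\begin{proof}
Let $\varphi_j$ be the nodal basis functions, each supported on one element, and
set $B_{ij}=B(\varphi_j,\varphi_i)$ and $m_j=m(\varphi_j)>0$. The scheme is
$m_i\dot U_i+\sum_jB_{ij}U_j=0$, and we know that
\begin{equation}
\sum_iB_{ij}=0,\qquad\sum_iB_{ij}\Phi_i=-m_j .
\label{eq:moments}
\end{equation}

Put $\nu_j=\sum_iB_{ij}(\Phi_i-\Phi_j)^2$. We claim that
$\sum_{j\in\Pi}\nu_j=\nu$. By \eqref{eq:Rformula}, each element or face term on
the right of \eqref{eq:BUU} is a quadratic form that is unchanged when a constant
is added to its argument. Its symmetric matrix $(D_{ij})$ thus has zero row sums,
and its value at $\Phi$ is $-\frac12\sum_{i,j}D_{ij}(\Phi_i-\Phi_j)^2$. By
\eqref{eq:BUU} these matrices add up to $-(B_{ij}+B_{ji})$. Summation over one
period proves the claim, because $B_{ij}$ and $\Phi_i-\Phi_j$ are unchanged when
both nodes are shifted by a period.

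Now let $\kappa=2\pi/(18l)$ with $l$ a positive integer. We look for solutions
$U_j=e^{\lambda t+\ii\kappa\Phi_j}V_j$ with $V$ periodic. Since $\Phi-\xi$ is
periodic, such a solution lives on a periodic mesh of $l$ copies of $\Pi$. The
equations for $\lambda$ and $V$ form the finite eigenvalue problem
\begin{equation}
\lambda m_iV_i+\sum_jB_{ij}e^{\ii\kappa(\Phi_j-\Phi_i)}V_j=0,\qquad i\in\Pi .
\label{eq:bloch}
\end{equation}
Zero is an eigenvalue at $\kappa=0$, so there are eigenvalues $\lambda\to0$ as
$l\to\infty$. Along a subsequence their unit eigenvectors converge, and by
Lemma~\ref{lem:corrector} the limit is a nonzero constant. We sum
\eqref{eq:bloch} over $i\in\Pi$ and use periodicity to restrict $j$, instead of
$i$, to $\Pi$. Expanding the exponential and using \eqref{eq:moments}, we obtain
\[
(\lambda+\ii\kappa)\sum_{j\in\Pi}m_jV_j
=\frac{\kappa^2}2\sum_{j\in\Pi}\nu_jV_j+O(\kappa^3).
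\]
Along the subsequence, therefore,
\begin{equation}
\lambda=-\ii\kappa+\frac{\nu}{2\sum_{j\in\Pi}m_j}\,\kappa^2+o(\kappa^2),
\end{equation}
and the real part is eventually positive.
\end{proof}

It remains to choose the parameters so that $\nu>0$. We have
$[\Phi_0]_{\xi,N}=[\xi]_N+\epsilon[p]_N(c+\vartheta\alpha)$, where $[\xi]_N$ is
one for $N=1$ and zero otherwise, and
$[\Phi_0]_{\eta,N}=\epsilon\vartheta[\alpha]_N\,p$. From \eqref{eq:Rformula} and
\eqref{eq:sums},
\[
\sum_{e\subset\Pi}\cR_e(\Phi_0)=\mu\,\delta\epsilon^3\,\Gamma(c),\qquad
\Gamma(c)=2^{-n}\sum Q_v\bigl(\beta'(c+\vartheta\alpha)^2\bigr)+\Gamma_0 .
\]
The last sum is over the six intervals of $[0,12]$. The number $\Gamma_0$ comes
from the second term of \eqref{eq:Rformula} and does not depend on $c$,
$\epsilon$ or $\delta$. Since $Q_v$ integrates $\beta'$ and $\alpha\beta'$
exactly, \eqref{eq:ab} gives
\[
\Gamma(1)-\Gamma(0)=2^{1-n}\vartheta\int_0^{12}\alpha\beta'\,d\eta\ne0 .
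\]
We choose $c\in\{0,1\}$ with $\Gamma(c)\ne0$, and then a small $\epsilon$ with
$\mu\epsilon\Gamma(c)>0$. The form $\cR_e$ is $\delta$ times a form independent
of $\delta$, so $\cR_e(\Phi)=\cR_e(\Phi_0)+O(\delta^2)$. The jumps are
$\jump{\Phi}=\jump{\rho}=O(\delta)$. Hence
\begin{equation}
\nu=\mu\epsilon^3\Gamma(c)\,\delta+O(\delta^2),
\end{equation}
which is positive for small $\delta>0$. This completes the proofs of
Theorem~\ref{thm:main} and Corollary~\ref{cor:lobatto}.

\subsection{Extent of the Instability}

\subsubsection{Mesh Refinement}

Equation \eqref{eq:adv} is invariant under a common scaling of space and time. If
one of the unstable meshes is contracted by a factor $h$, with $1/h$ an integer,
and repeated to fill the original periodic domain, the eigenvalue $\lambda$
becomes $\lambda/h$. The element shapes do not change. Thus, when [V] or [S]
fails, no bound $\|U(t)\|_{J,N}\le Ce^{C't}\|U(0)\|_{J,N}$ holds with constants
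independent of $h$ on this family of meshes.

\subsubsection{Bounded Domains}

Periodic boundary conditions are not essential. Each example lives on a flat two
dimensional torus times an interval in $\zeta$, with no flux through the ends of
the interval. After an affine change of variables, the coordinates are two angles
$\theta_1,\theta_2$ and $w\in[1,3]$. In cylindrical coordinates
$(r,\theta_1,z)$, the map
\[
r^2/2=3+\sqrt{2w}\cos\theta_2,\qquad z=\sqrt{2w}\sin\theta_2
\]
preserves volume and takes this set onto a hollow torus in $\mathbb R^3$. The
transported velocity is smooth, divergence free and tangent to the boundary. Both
$J$ and $\tilde a$ are multiplied by the same constant, so the discrete equations
and their growing solutions are unchanged.

\subsubsection{The Strong Form}

If one integrates by parts a second time before applying quadrature, one obtains
the form called [S1] in \cite{Kopriva},
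\[
\ip{J\bU_t,\boldsymbol\phi}_N
+\int_{\partial E,s}\boldsymbol\phi^T\cA^-(\bU^{\mathrm{ext}}-\bU)\,dS
+\ip{\nabla\cdot(\cA\bU),\boldsymbol\phi}_v=0,
\]
in which we take the divergence exactly. When $\nabla\cdot\cA=0$ and $\bg=0$, its
spatial bilinear form is the transpose of that of \eqref{eq:scheme} with $\cA$
replaced by $-\cA$. Transposition changes neither the quadratic form nor the
eigenvalues. Conditions [V] and [S] are therefore also necessary and sufficient
for this form to be free of growth for all divergence free problems of degree
$K$.

\subsubsection{A Single Cartesian Element}

A variable velocity can take the place of the curved mesh. In the next example no
flux crosses any face, so the upwind dissipation plays no role.

\begin{proposition}\label{prop:single}
Let $n$ be the lowest degree at which $Q_v$ is not exact, and suppose that
$k=n+1-2N\ge4$, as it is for $Q_M$ with $M\ge N+2$. On the single element
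$[-1,1]^2$ with the identity mapping, let
\[
\tilde a=\pm(q\beta',-q'\beta)\in\PP^k,\qquad
q=(\xi^2-1)\xi^{k-2},\qquad\beta=\eta^3-\eta .
\]
For one of the two signs, the approximation of $u_t+\nabla\cdot(\tilde au)=0$ has
an exponentially growing solution.
\end{proposition}

\begin{proof}
The normal velocity vanishes on the boundary, so the scheme is
$\dot U=\pm\mathsf LU$ with $2\ip{\mathsf LU,U}_N=\cR_e(U)$, the defect being
computed with the upper sign. Since $[q]_k=1$ and $[\beta]_k=0$, \eqref{eq:lead}
gives $\cR_e(U)=\mu\int\beta'[U]_{\xi,N}^2\,d\eta$. Here the quadrature in $\eta$
is exact because $2N+2<n$. With the weights $w_j$ of $Q_N$,
\[
\tr\mathsf L=\frac\mu2\Bigl(\sum_{i=0}^N\frac{[\ell_i]_N^2}{w_i}\Bigr)
\int_{-1}^1(3\eta^2-1)\sum_{j=0}^N\frac{\ell_j^2}{w_j}\,d\eta .
\]
The sum of the squares of a $Q_N$-orthonormal basis does not depend on the basis,
so $\sum_j\ell_j^2/w_j=\sum_jL_j^2/Q_N(L_j^2)$. The three term recurrence gives
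\[
\int_{-1}^1(3\eta^2-1)L_j^2\,d\eta
=\frac{2j(j+1)}{(2j-1)(2j+3)}\int_{-1}^1L_j^2\,d\eta,
\]
which is zero for $j=0$ and positive for $j\ge1$. Hence $\tr\mathsf L\ne0$, and
one of $\pm\mathsf L$ has an eigenvalue with positive real part.
\end{proof}

\subsection{Coefficients That Are Not Polynomials}

By Theorem~\ref{thm:main}, no fixed pair of rules excludes spurious growth for
all coefficients that are smooth on each element. The rate of that growth can
nevertheless be bounded independently of $N$ with few additional points. We use a
theorem of Gopengauz \cite{Gopengauz}, in a form that follows from
\cite{Kilgore}: if $F\in C^r[-1,1]$ and $k>2r$, there is a $P\in\PP^k$ with
\begin{equation}
|F^{(j)}(\xi)-P^{(j)}(\xi)|\le
C_r\Bigl(\frac{\sqrt{1-\xi^2}}k\Bigr)^{r-j}\|F^{(r)}\|_\infty,\qquad0\le j\le r .
\label{eq:gopengauz}
\end{equation}

\begin{proposition}\label{prop:smooth}
Let $r\ge1$ and $k>2r$ be integers, let $Q_s=Q_v$ be exact on $\PP^{2N+k-1}$, and
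let $\cA\in C^r(E)$ on each element. Then \eqref{eq:estimate} holds with
$\hat\gamma$ replaced by
\[
\hat\gamma+C\,\frac{N+k}{k^r}\,
\max_{e,i}\frac{\max_E\|\partial_{\xi^i}^r\cA^i\|_2}{\min_E\mathcal J},
\]
where $C$ depends only on $r$ and the number of equations.
\end{proposition}

\begin{proof}
The defect $\cR_e$ is a sum over the three directions, and over the coordinate
lines through the quadrature nodes with the transverse weights, of the terms
\[
R=Q_v\bigl((\bU^T\cA^i\bU)'\bigr)-\bU^T\cA^i\bU\big|_{-1}^1 .
\]
On one line, apply \eqref{eq:gopengauz} to the entries of $\cA^i$ to write
$\cA^i=P+D$ with $P\in\PP^k$ symmetric. The part $P$ contributes nothing to $R$,
and $D(\pm1)=0$. Hence $R=Q_v(\bU^TD'\bU)+2Q_v(\bU^TD\bU')$. With
$\Lambda=\max_E\|\partial_{\xi^i}^r\cA^i\|_2$, we have
$\|D'\|_2\le Ck^{1-r}\Lambda$ and $\|D\|_2\le Ck^{-r}\Lambda\sqrt{1-\xi^2}$. The
Cauchy--Schwarz inequality, the exactness of $Q_v$ on $\PP^{2N}$, and the
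consequence
\[
\int_{-1}^1(1-\xi^2)|\bU'|^2\,d\xi\le N(N+1)\int_{-1}^1|\bU|^2\,d\xi
\]
of Legendre's equation now give $|R|\le C(N+k)k^{-r}\Lambda\,Q_v(|\bU|^2)$. We
sum over the lines and use \eqref{eq:norms} and \eqref{eq:energy}.
\end{proof}

For $L=M$ we may take $k=2(M-N)$. On a fixed mesh with $\cA=\tilde A\in C^r$, the
growth rate is then bounded uniformly in $N$ as soon as
$M-N\ge\max(r+1,N^{1/r})$.

\section{Conclusions}

The upwind DGSEM is stable for all problems of degree $K$ exactly when the volume
rule is exact to degree $2N+K-1$ and the surface rule reproduces it to degree
$2N+K$. Table~\ref{tab:orders} compares the resulting Gauss--Lobatto orders with
the earlier sufficient conditions. A rule with $j$ nodes cannot be exact to
degree $2j$, so for $K\ge1$ the least number of volume nodes per direction among
all admissible rules is $N+\lceil K/2\rceil$. It is attained by using the Gauss
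rule both in the volume and on the faces.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
 & Sufficient in \cite{Kopriva} & Exact integration & Necessary and sufficient\\
\hline
$\cA\in\PP^N$ & $M>2N$ & $M>3N/2$ & $M\ge3N/2$\\
$\cA\in\PP^{2N}$ & $M>3N$ & $M>2N$ & $M\ge2N$
\end{tabular}
\caption{Conditions for stability with Gauss--Lobatto rules of equal orders
$L=M$.}
\label{tab:orders}
\end{table}

The instabilities that were identified as possible in \cite{Kopriva} do occur.
The standard method has exponentially growing solutions for every $N$, even on
straight sided quadrilaterals when $N=1$. Volume only overintegration has them
for every $M>N$, even when the contravariant velocity is constant, a case in
which the standard method is stable. The growing solutions in
Secs.~\ref{sec:surf} and \ref{sec:vol} belong to the simplest hyperbolic
equation, and upwinding does not remove them.

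These are statements about the worst case among semidiscrete linear problems of a
given degree. A particular computation can be stable with fewer points, as in
\cite{Ohlsson}, and the growth on a nearly Cartesian mesh can be slow. For $k>N$
the meshes \eqref{eq:mesh} are not isoparametric, and we do not claim that the
threshold $M=2N$ remains necessary if the coefficients in $\PP^{2N}$ are
restricted to products of interpolated metric terms and interpolated physical
coefficients.

\begin{thebibliography}{99}

\bibitem{BS} P.~Bakhvalov and M.~Surnachev. On the stability of finite-volume
schemes on non-uniform meshes. arXiv:2408.16511, 2024.

\bibitem{BLP} A.~Bensoussan, J.-L. Lions, and G.~Papanicolaou. \emph{Asymptotic
Analysis for Periodic Structures}. North-Holland, 1978.

\bibitem{CHQZ} C.~Canuto, M.~Y. Hussaini, A.~Quarteroni, and T.~A. Zang.
\emph{Spectral Methods: Fundamentals in Single Domains}. Springer, 2006.

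\bibitem{Chan} J.~Chan. Skew-symmetric entropy stable modal discontinuous
Galerkin formulations. arXiv:1902.01828, 2019.

\bibitem{Gopengauz} I.~E. Gopengauz. On a theorem of A.~F. Timan on the
approximation of functions by polynomials on a finite interval. \emph{Math.
Notes}, 1:110--116, 1967.

\bibitem{Kilgore} T.~Kilgore. An elementary simultaneous approximation theorem.
\emph{Proc. Amer. Math. Soc.}, 118:529--536, 1993.

\bibitem{KK} R.~M. Kirby and G.~E. Karniadakis. De-aliasing on non-uniform grids:
algorithms and applications. \emph{J. Comput. Phys.}, 191:249--264, 2003.

\bibitem{Kopriva} D.~A. Kopriva. Stability of overintegration methods for nodal
discontinuous Galerkin spectral element methods. arXiv:1707.04945, 2017.

\bibitem{KG10} D.~A. Kopriva and G.~Gassner. On the quadrature and weak form
choices in collocation type discontinuous Galerkin spectral element methods.
\emph{J. Sci. Comput.}, 44:136--155, 2010.

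\bibitem{KG14} D.~A. Kopriva and G.~J. Gassner. An energy stable discontinuous
Galerkin spectral element discretization for variable coefficient advection
problems. \emph{SIAM J. Sci. Comput.}, 36:A2076--A2099, 2014.

\bibitem{Malm} J.~Malm, P.~Schlatter, P.~F. Fischer, and D.~S. Henningson.
Stabilization of the spectral element method in convection dominated flows by
recovery of skew-symmetry. \emph{J. Sci. Comput.}, 57:254--277, 2013.

\bibitem{Manzanero} J.~Manzanero, G.~Rubio, E.~Ferrer, E.~Valero, and D.~A.
Kopriva. Insights on aliasing driven instabilities for advection equations with
application to Gauss-Lobatto discontinuous Galerkin methods. arXiv:1705.01503,
2017.

\bibitem{Mengaldo} G.~Mengaldo, D.~De~Grazia, D.~Moxey, P.~E. Vincent, and S.~J.
Sherwin. Dealiasing techniques for high-order spectral element methods on regular
and irregular grids. \emph{J. Comput. Phys.}, 299:56--81, 2015.

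\bibitem{Ohlsson} J.~Ohlsson, P.~Schlatter, P.~F. Fischer, and D.~S. Henningson.
Stabilization of the spectral-element method in turbulent flow simulations. In
\emph{Lecture Notes in Computational Science and Engineering}, volume~76, pages
449--458. Springer, 2011.

\end{thebibliography}

\end{document}
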